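\documentclass[pra,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Nonlinear Landau damping and incoherence-induced instability
in the continuum Salerno model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The wave-kinetic equation of the continuum Salerno model is studied beyond
the linear approximation. For smooth, rapidly decaying spectra and periodic
modulations it is proved that, marginal cases aside, the dispersion relation
decides the nonlinear evolution. Small modulations of a linearly stable
spectrum exist for all times, and the intensity becomes uniform faster than
any power of time. An unstable spectrum has arbitrarily small modulations
that reach a fixed amplitude. The intersite nonlinearity need not be weak.
The known dispersion relation is also corrected, and the stability diagram
of Gaussian spectra is found exactly. Beyond a critical intersite
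nonlinearity every Gaussian spectrum is unstable, even where the coherent
wave is stable.
\end{abstract}

\maketitle

Wave trains with random phases are often more robust than coherent ones. For
ocean waves \cite{alber} and for light in Kerr media \cite{optics}, a finite
spectral width can suppress the modulational instability through an analogue
of Landau damping, although the outcome depends on the shape of the spectrum
\cite{anderson}. Whether the damping survives the nonlinear terms for all
times is a harder question. It has been answered for periodic Vlasov systems
\cite{vlasov}, for Hartree equations in the whole space in two or more
dimensions \cite{hartree,mixing}, and recently for the Hartree--Fock equation
with a small exchange term in three or more dimensions \cite{nguyen-you}. For
the one-dimensional Kerr problem there are results on linear damping
\cite{aaps} and, for fields on a circle, on nonlinear stability over long
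finite times \cite{athanassoulis}. In these wave problems the nonlinearity is
of lower order than the dispersion. This is not so in the continuum limit of
the Salerno lattice \cite{salerno,gomez}, where the dispersion coefficient
itself depends on the intensity. Marklund, Shukla, Bingham, and
Mendon\c{c}a \cite{marklund} introduced the Wigner description of this model.
From a linear analysis of the Lorentz spectrum they proposed random phasing
as a means of stabilization.

In this paper, we prove nonlinear Landau damping for the Salerno wave-kinetic
equation, together with its converse, nonlinear instability. To our knowledge
this is the first such damping theorem for a Wigner equation with
intensity-dependent dispersion. We first correct the dispersion relation of
Ref.~\cite{marklund}, and use it to find exactly when Gaussian broadening
stabilizes the wave.

The continuum Salerno equation reads \cite{gomez}
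\begin{equation}\label{eq:salerno}
 i\partial_t\Psi+(1+\mu|\Psi|^2)\partial_x^2\Psi+g|\Psi|^2\Psi=0,
 \qquad g=2(\nu+\mu),
\end{equation}
with onsite and intersite coefficients $\nu$ and $\mu$. As in
Ref.~\cite{marklund}, we close the statistics by replacing $|\Psi|^2$ with
its ensemble average $I$. All our theorems concern this closed model. The
correlation function $\gamma(t,x,y)=\langle\Psi(t,x)\Psi^*(t,y)\rangle$ is
Hermitian, $\gamma(y,x)=\gamma^*(x,y)$, and obeys
\begin{equation}\label{eq:gamma}
 i\gamma_t+A(x)\gamma_{xx}-A(y)\gamma_{yy}+g[I(x)-I(y)]\gamma=0,
 \qquad I(x)=\gamma(x,x),\quad A=1+\mu I .
\end{equation}
Let $X=(x+y)/2$ and $r=x-y$, and define the Wigner function by
$\gamma=\int dk\,e^{ikr}\rho(t,X,k)$. Then $\partial_x$ and $\partial_y$
become $\frac12\partial_X\pm ik$, while $I(x)$ and $I(y)$ become
$Ie^{\pm i\Lambda}$, where
$\Lambda=\frac12\overleftarrow{\partial}_X\overrightarrow{\partial}_k$. Thus
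Eq.~(\ref{eq:gamma}) is equivalent to the wave-kinetic equation
\begin{equation}\label{eq:kinetic}
 \partial_t\rho+2k\partial_X\rho+2I\left\{\sin\Lambda
 \left[g-\mu k^2+\tfrac14\mu\partial_X^2\right]
 +\cos\Lambda\;\mu k\partial_X\right\}\rho=0 .
\end{equation}
In Ref.~\cite{marklund} the square bracket appears as
$g+\mu(k^2+\partial_X^2)$.

On the diagonal, Eq.~(\ref{eq:gamma}) gives
\begin{equation}\label{eq:continuity}
 \partial_tI=2iA\,\partial_X\partial_r\gamma\big|_{r=0}.
\end{equation}
For solutions periodic in $X$ with $A>0$, the spatial mean of $\ln A$ is
therefore conserved. We define the constants $a_*$ and $I_*$ by
\begin{equation}\label{eq:Istar}
 a_*=1+\mu I_*=\exp\overline{\ln(1+\mu I)},
\end{equation}
where the bar is the mean over a period. For $\mu=0$ we set
$I_*=\overline I$.

Next, we linearize about a homogeneous spectrum $\rho_0(k)\ge0$ with
intensity $I_0$ and correlation function $\gamma_0(r)$. We assume throughout
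that $a=1+\mu I_0>0$. A perturbation $\rho_1(k)e^{iKX-i\Omega t}$ with $K>0$
and $I_1=\int dk\,\rho_1$ satisfies
\begin{equation}\label{eq:mode}
 \rho_1=I_1\frac{F(k+K/2)-F(k-K/2)}{\Omega-2aKk},
 \qquad F(k)=(g-\mu k^2)\rho_0(k).
\end{equation}
With $\Omega=2aKz$, the dispersion relation is
\begin{equation}\label{eq:D}
 D(K,z)\equiv1-\frac1{2aK}\int dk\,\frac{F(k+K/2)-F(k-K/2)}{z-k}=0,
\end{equation}
where real $z$ is approached from above. We call $K$ \emph{stable} if $D$ has
no zero with $\operatorname{Im}z\ge0$, and \emph{unstable} if it has a zero
with $\operatorname{Im}z>0$.

For the coherent spectrum $\rho_0=I_0\delta(k)$ we obtain
\begin{equation}\label{eq:coherent}
 \Omega^2=aK^2(aK^2-2gI_0).
\end{equation}
This can be checked without the Wigner transform. Inserting
$\Psi=\sqrt{I_0}e^{igI_0t}(1+u)$ in Eq.~(\ref{eq:salerno}) gives
$iu_t+au_{xx}+gI_0(u+u^*)=0$ to first order, and hence (\ref{eq:coherent}).
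The relation of Ref.~\cite{marklund} has $a(1+\mu I_0/2)$ in place of $a^2$
as the coefficient of $K^4$, and fails this check when $\mu\ne0$.

For the Lorentz spectrum $\rho_0=I_0\Delta/[\pi(k^2+\Delta^2)]$ we have
$F=(g+\mu\Delta^2)\rho_0-\mu I_0\Delta/\pi$. The constant drops out of
Eq.~(\ref{eq:D}), and we find
\begin{equation}\label{eq:lorentz}
 D=1+\frac{(g+\mu\Delta^2)I_0}{2a[(z+i\Delta)^2-K^2/4]},\qquad
 \Omega=-2ia\Delta K\pm\left[a^2K^4-2a(g+\mu\Delta^2)I_0K^2\right]^{1/2}.
\end{equation}
The unstable band is $aK^2<2gI_0-2(2+\mu I_0)\Delta^2$, and it always shrinks
as $\Delta$ grows.

The Gaussian spectrum $\rho_0=I_0(2\pi\Delta^2)^{-1/2}e^{-k^2/2\Delta^2}$
behaves differently. Put
\begin{equation}
 h(s)=e^{-s^2/2}\int_0^sdk\,e^{k^2/2},\qquad
 \Theta=\inf_{s>0}\left[(2+\mu I_0)\frac{s}{h(s)}+\mu I_0s^2\right].
\end{equation}

\emph{Theorem 1. (i) If $-1<\mu I_0<-2/3$, then for every $\nu$ and every
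$\Delta>0$ all sufficiently small $K$ are unstable. For large $\Delta$ the
largest growth rate exceeds a positive constant times $\Delta^2$.
(ii) If $\mu I_0>-2/3$, then $\Theta>0$. All $K$ are stable when
$gI_0<\Theta\Delta^2$, and some $K$ is unstable when $gI_0>\Theta\Delta^2$.
For $\mu I_0\ge-1/2$ one has $\Theta=2+\mu I_0$.}

To prove this, note that scaling $k,K,z$ by $\Delta$ and $g,\Omega$ by
$\Delta^2$ leaves $D$ unchanged, so we may take $\Delta=1$. The function $D$
is entire in $z$ and tends to $1$ at infinity in the upper half plane.
Following Penrose \cite{penrose}, we count its zeros there by its winding
number along the real axis.

In case (i), as $K\to0$, $D$ converges locally uniformly to
$D_0=1-(2a)^{-1}\int dk\,F'(k)/(z-k)$. Here $F'=\mu k(k^2-k_*^2)\rho_0$ with
$k_*^2=2+g/\mu$. On the real axis $\operatorname{Im}D_0=\pi F'/2a$, and
\[
 2aD_0(0)=2+3\mu I_0-\mu I_0k_*^2,\qquad
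 2aD_0(\pm k_*)=2+3\mu I_0\quad(\text{if }k_*^2>0).
\]
The curve $D_0(\mathbb R)$ leaves $1$ into the upper half plane. If
$k_*^2\le0$, it crosses the real axis only at $D_0(0)<0$, and winds once. If
$k_*^2>0$, it crosses the negative axis downwards at $z=\pm k_*$, and its
only other crossing is upwards at $z=0$. It then winds twice if $D_0(0)>0$
and once if $D_0(0)<0$. If $D_0(0)=0$, this zero is simple because
$F''(0)\neq0$, and a contour indented above it gives winding number one. So
$D_0$ always has a zero with $\operatorname{Im}z>0$. By Hurwitz's theorem the
same holds for $D$ at small $K$. Such a zero for $g=0$ persists when
$g/\Delta^2$ is small, which gives the growth rate of order $\Delta^2$.

In case (ii), let $z$ be real, $p=z+K/2$ and $q=z-K/2$. From
$\int dk\,\rho_0/(p+i0-k)=I_0h(p)-i\pi\rho_0(p)$ we get
\[
 \int\frac{dk\,F(k)}{p+i0-k}=I_0(g-\mu p^2)h(p)+\mu I_0p-i\pi F(p).
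\]
Thus $D$ is real only if $F(p)=F(q)\equiv c/\sqrt{2\pi}$, and then
\begin{equation}\label{eq:mean}
 2aD=2+\mu I_0-\frac1{p-q}\int_q^pdk\,c\,e^{k^2/2}.
\end{equation}
At $z=0$ this equals $2+\mu I_0-I_0(g-\mu p^2)h(p)/p$. If $gI_0>\Theta$, it
is negative for some $K$. Since $D$ is real on the imaginary axis, it then
has a zero on the upper half of that axis.

If $gI_0<\Theta$, then (\ref{eq:mean}) is positive whenever $q=-p$. It is
also positive when $c\le0$. In the remaining case we may assume $|q|<p$ by
symmetry. We have $c(e^{p^2/2}-e^{q^2/2})=-\mu I_0(p^2-q^2)$, so the mean of
$ce^{k^2/2}$ over $[|q|,p]$ with weight $k\,dk$ is $-2\mu I_0$. The
unweighted mean of this increasing function is no larger, and is therefore
below $2+\mu I_0$. If $q<0$, the mean over $[q,|q|]$ is below $2+\mu I_0$ by
the symmetric case. Hence $D>0$ wherever it is real, and the winding number
vanishes.

It remains to evaluate $\Theta$. We have $h'+sh=1$, while
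$\tilde h=s/(1+s^2/3)$ satisfies $\tilde h'+s\tilde h=1+2s^4/(3+s^2)^2$.
Hence $s/h\ge1+s^2/3$, with equality as $s\to0$. This gives
$\Theta=2+\mu I_0$ for $\mu I_0\ge-1/2$. Comparing the two means of
$e^{k^2/2}$ on $[0,s]$ also gives $s/h\ge s^2/2$. Thus
$\Theta\ge2+3\mu I_0>0$ for $-2/3<\mu I_0<0$, which completes the proof.

For $\mu=0$ we recover the Kerr threshold $\nu I_0=\Delta^2$. Case (i)
includes $g<0$, where the coherent wave is stable. The reason is that the
factor $g-\mu k^2$ in $F$ changes sign at $k^2=g/\mu$. The long waves of
Eq.~(\ref{eq:coherent}) resonate with quasi-particles at $k^2=-gI_0/2a$. This
lies beyond the change of sign precisely when $\mu I_0<-2/3$, and the
resonance then feeds the wave.

We now turn to the full nonlinear problem, for modulations of period
$2\pi/K_0$. Then $\gamma$ lives on the cylinder ($X$ mod $2\pi/K_0$,
$r\in\mathbb R$), and $k$ remains a continuous variable. Let $\mathcal S$ be
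the smooth functions on the cylinder that, with all derivatives, decay faster
than any power of $r$. We write $\|\cdot\|_N$ for the $H^N$ norm on the
cylinder or the circle, $u^\flat(x)=u(x,x)$, and
\[
 \|u\|_{(N)}=\|u\|_N+\|\langle r\rangle^Nu\|_0,\qquad
 \langle r\rangle=(1+r^2)^{1/2}.
\]
In the next two theorems $\mu$ and $\nu$ are arbitrary, and $\rho_0\geq0$ is
any Schwartz function with $a>0$.

\emph{Theorem 2. Suppose that $K_0,2K_0,\dots$ are all stable. There are
$\epsilon_0,C>0$ such that, for every Hermitian
$\gamma_{\rm in}\in\mathcal S$ with
$\epsilon=\|\gamma_{\rm in}-\gamma_0\|_{(84)}\le\epsilon_0$,
Eq.~(\ref{eq:gamma}) has a unique solution in $\mathcal S$ for all $t\ge0$,
and}
\begin{equation}\label{eq:main1}
 |\rho(t,X,k)-\rho_0(k)|\le C\epsilon,\qquad
 |I(t,x)-I_*|\le C\epsilon(1+t)^{-20}.
\end{equation}
\emph{Moreover, there is a function $\rho_\infty(X,k)$ such that, for every
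$j$,}
\begin{equation}\label{eq:main2}
 \|I(t)-I_*\|_j+\sup_{X,k}|\rho(t,X+2a_*kt,k)-\rho_\infty(X,k)|=O(t^{-j})
 \qquad(t\to\infty).
\end{equation}

\emph{Theorem 3. Suppose that some multiple of $K_0$ is unstable. Let
$\Gamma$ be the largest growth rate among these multiples, attained at $K$.
There is $\theta>0$ with the following property. For every small $\epsilon$
there is a positive semidefinite $\gamma_{\rm in}\in\mathcal S$, with
$\|\gamma_{\rm in}-\gamma_0\|_{(N)}\le C_N\epsilon$ for all $N$, whose
solution exists up to $t=\Gamma^{-1}\ln(\theta/\epsilon)$. At that time the
Fourier coefficient of $I$ at $K$ has modulus at least $\theta/2$.}

The main obstacle is that the intersite term contains two derivatives of
$\gamma$, so that iteration about the free flow loses derivatives. Energy
estimates avoid the loss, but the background then allows them to grow
exponentially. We reduce this growth to a power of $t$ by a smoothing
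estimate on the diagonal, and then interpolate against a decaying norm. The
weighted energies are in the spirit of Ref.~\cite{lim-ponce}, the multiplier
is adapted from Planchon and Vega \cite{planchon-vega}, and the interplay of
high and low norms goes back to Klainerman \cite{klainerman}. The treatment
of the intensity by a Volterra equation follows
Refs.~\cite{vlasov,mixing}.

We begin with estimates for the linear equation
\begin{equation}\label{eq:linear}
 iu_t+A(x)u_{xx}-A(y)u_{yy}+g[I(x)-I(y)]u=R,\qquad u(t)\in\mathcal S,
\end{equation}
where $I=\text{const}+n(t,x)$ is a given smooth real periodic function. Let
$\kappa=\|n\|_3+\sup_x|n_t|$ and $N\ge3$. Constants may depend on $N$ and on
positive upper and lower bounds for $A$. For derivatives of total orders $l$
and $m$ we have
\begin{equation}\label{eq:tame}
 \|(\partial^ln)(x)\,\partial^mu\|_0\le C(\|n\|_3\|u\|_N+\|n\|_N\|u\|_3)
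 \qquad(l,m\le N,\ l+m\le N+2).
\end{equation}
Indeed, $\alpha^l\beta^m\le\alpha^2\beta^N+\alpha^N\beta^2$ for
$\alpha,\beta\ge1$. We apply this to the two frequencies and use Young's
inequality, with the factor that carries two derivatives placed in $\ell^1$
over its $X$-frequency. If $l\le N-1$ and $l+m\le N+1$, the same argument
gives (\ref{eq:tame}) with $\|n\|_{N-1}$ in place of $\|n\|_N$.

For $l+m\le N$, the function $v=\partial_x^l\partial_y^mu$ satisfies
\[
 iv_t+A(x)^{1-l}\partial_x[A(x)^lv_x]-A(y)^{1-m}\partial_y[A(y)^mv_y]
 =\partial_x^l\partial_y^mR+\dots,
\]
where the omitted terms are of the type (\ref{eq:tame}), in $x$ or in $y$.
Both second-order operators are symmetric for the weight
$A(x)^{l-1}A(y)^{m-1}$. Let $E_N^2$ be the sum over $l,m$ of the squared
$L^2$ norms of $v$ with these weights. Then $E_N$ is equivalent to
$\|u\|_N$, and
\begin{equation}\label{eq:energy}
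 \dot E_N\le C(\kappa E_N+\|n\|_N\|u\|_3+\|R\|_N).
\end{equation}

For the smoothing estimate take $v=\partial_X^{N-1}u$, where
$\partial_X=\partial_x+\partial_y$. It satisfies
$iv_t+A(x)v_{xx}-A(y)v_{yy}=W$, with
$\|W\|_0\le C(\kappa\|u\|_N+\|n\|_{N-1}\|u\|_3+\|R\|_{N-1})$. Let
$P=\operatorname{Im}\iint\operatorname{sgn}(r)\,v^*v_X$. Then
\[
 \dot P=-2\operatorname{Re}\iint\operatorname{sgn}(r)\,v_X^*
 \left[A(x)v_{xx}-A(y)v_{yy}-W\right].
\]
We integrate by parts in $x$ and in $y$, using
$\partial_x\operatorname{sgn}r=-\partial_y\operatorname{sgn}r=2\delta(r)$.
The terms $\partial_X|v_x|^2$ and $\partial_X|v_y|^2$ that arise are
integrated by parts in $X$. The result is
\begin{align*}
 \dot P={}&4\int dx\,A\,|\partial_x^Nu^\flat|^2
 +2\operatorname{Re}\iint\operatorname{sgn}(r)\,v_X^*W\\
 &+\iint\operatorname{sgn}(r)\left\{
 A'(x)\left[2\operatorname{Re}(v_X^*v_x)-|v_x|^2\right]
 -A'(y)\left[2\operatorname{Re}(v_X^*v_y)-|v_y|^2\right]\right\}.
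\end{align*}
Consequently,
\begin{equation}\label{eq:smoothing}
 \int_0^t\|\partial_x^Nu^\flat\|_0^2\le C\sup_{[0,t]}\|u\|_{N-1}\|u\|_N
 +C\int_0^t(\kappa\|u\|_N+\|n\|_{N-1}\|u\|_3+\|R\|_{N-1})\|u\|_N .
\end{equation}

We also need weights in $r$. Sobolev interpolation on strips of unit width,
followed by H\"older's inequality, gives
\begin{equation}\label{eq:mixed}
 \|\langle r\rangle^{N-j}\partial^ju\|_0
 \le C\|u\|_N^{j/N}\|\langle r\rangle^Nu\|_0^{1-j/N}\qquad(0\le j\le N).
\end{equation}
Let $R=0$ and $V^2=\iint\langle r\rangle^{2N}|u|^2/[A(x)A(y)]$. One
integration by parts gives
$\dot V\le C\kappa V+C\|\langle r\rangle^{N-1}\nabla u\|_0$, and so
\begin{equation}\label{eq:moment}
 \frac{d}{dt}V^{1/N}\le C\kappa V^{1/N}+C\|u\|_N^{1/N}.
\end{equation}

These estimates yield local existence. On an interval of length $\tau\le1$
starting at $t_0$, with $\int\kappa\le1$, Eqs.~(\ref{eq:energy}) and
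(\ref{eq:smoothing}) imply
\begin{equation}\label{eq:short}
 S_N[u]\equiv\sup\|u\|_N+\Big(\int\|u^\flat\|_N^2\Big)^{1/2}
 \le C\|u(t_0)\|_N+C\int(\|n\|_N\|u\|_3+\|R\|_N).
\end{equation}
Equation (\ref{eq:linear}) with $R=0$ is solvable in $\mathcal S$. To see
this, add the viscous term $\lambda[A(x)u_{xx}+A(y)u_{yy}]$ to $u_t$, which
preserves (\ref{eq:energy}) and (\ref{eq:moment}), and let
$\lambda\downarrow0$. Starting from $\gamma^0=\gamma_{\rm in}$, let
$\gamma^{j+1}$ be its solution with $I=n=(\gamma^j)^\flat$ and datum
$\gamma_{\rm in}$. The iterates are Hermitian by uniqueness. As in
Eq.~(\ref{eq:continuity}), $\kappa\le C\|\gamma^j\|_4$, and (\ref{eq:short})
gives
\[
 S_N[\gamma^{j+1}]\le C\|\gamma^{j+1}(t_0)\|_N
 +C\tau^{1/2}S_N[\gamma^j]\sup\|\gamma^{j+1}\|_3 .
\]
By induction, $S_4$ stays bounded and $A$ stays within a factor two of its
initial value, for a time that depends only on $\|\gamma_{\rm in}\|_4$ and
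$\min A$. Splitting this time into short pieces bounds every $S_N$, and
(\ref{eq:moment}) bounds the weighted norms. The differences
$d^j=\gamma^{j+1}-\gamma^j$ solve (\ref{eq:linear}) with
$\|R\|_3\le C\|(d^{j-1})^\flat\|_3$. On short pieces, therefore,
$S_3[d^j]\le C\|d^j(t_0)\|_3+\frac12S_3[d^{j-1}]$. The iterates converge, and
the same estimate gives uniqueness. The solution continues in $\mathcal S$ as
long as $\|\gamma\|_4$ and $1/A$ remain bounded.

Next, we prove Theorem 2. Put $Q=\gamma-\gamma_0$ and $n=I-I_*$, and note
that $|I_*-I_0|\le C\epsilon$. We use $2a_*t$ as the time variable and still
call it $t$, which changes only the constants above. Subscripts
$K,L\in K_0\mathbb Z$ denote Fourier coefficients in $X$, so that
$n_K=Q_K(t,0)$ for $K\ne0$. Equation (\ref{eq:gamma}) becomes
\begin{equation}\label{eq:transport}
 (\partial_t+K\partial_r)Q_K=\frac{i}{2a_*}(B[n]\gamma)_K,\qquad
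 B[n]=n(x)(g+\mu\partial_x^2)-n(y)(g+\mu\partial_y^2).
\end{equation}
Multiplication by $n(x)$ or $n(y)$ acts as
$u_K\mapsto\sum_Ln_Le^{\pm iLr/2}u_{K-L}$. With $w(K,\eta)=1+|K|+|\eta|$ we
define
\[
 Z_j^\sigma(t)=\max_{l+m\le j}\ \sup_{K,r}\ w(K,r-Kt)^\sigma
 \left|(\partial_x^l\partial_y^mQ)_K(t,r)\right| .
\]
The weight is constant along the characteristics of (\ref{eq:transport}). Let
$\delta=C_1\epsilon$, with $C_1\geq1$ large and $\delta$ small, and assume on
$[0,T]$ that
\begin{equation}\label{eq:boot}
 Z_0^{20}\le\delta,\qquad Z_5^{20}\le\delta^{1/2}(1+t)^{15}.
\end{equation}
This holds for small $T$. We shall improve both bounds by a factor two, with
constants $C$ that do not depend on $T$, $\epsilon$, or $C_1$.

First we draw the consequences of (\ref{eq:boot}) at low order. For $K\ne0$
we have $|n_K|\le\delta w(K,Kt)^{-20}$, and $|n_0|\le C\delta$. By
(\ref{eq:Istar}), $\ln(1+\mu n/a_*)$ has zero mean, so
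$|n_0|\le C\sum_K|n_K|^2$. (If $\mu=0$, then $n_0=0$.) Absorbing the term
$K=0$ gives $|n_0|\le C\delta^2(1+t)^{-40}$. The mode $K=0$ of $\gamma$ does
not contribute to $\partial_X\partial_r\gamma$ in (\ref{eq:continuity}), so
$|n_t|\le C(1+t)^{-20}Z_2^{20}$. Hence
\begin{equation}\label{eq:coeff}
 \sum_L|n_L|+\|n\|_3\le C\delta(1+t)^{-20},\qquad\kappa\le C(1+t)^{-5}.
\end{equation}
Now apply up to three derivatives to (\ref{eq:transport}). Since
$w(K,\eta)\le w(L,Lt)\,w(K-L,\eta+Lt)$, the right side multiplied by
$w(K,r-Kt)^3$ is at most
\begin{equation}\label{eq:source}
 C\sum_L(1+|L|)^3w(L,Lt)^3|n_L|\,(1+Z_5^{20})\le C\delta(1+t)^{-2}.
\end{equation}
Integration along the characteristics gives
\begin{equation}\label{eq:low}
 Z_3^3\le C\delta,\qquad\text{and hence}\qquad\|\gamma\|_3\le C .
\end{equation}

Second, we show that the high norms grow at most like a power of $t$. Here
the constants may depend on $N$ and on an upper bound for
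$\|\gamma_{\rm in}\|_{(N)}$. Let $Y(t)^2=1+\int_0^t\|n\|_N^2$. By
(\ref{eq:energy}), (\ref{eq:coeff}), and (\ref{eq:low}),
\[
 \|\gamma(t)\|_N\le C(1+t)^{1/2}Y(t).
\]
As $\|\gamma\|_0$ and $\int_0^t\|n\|_0^2$ are bounded, interpolation gives
$\|\gamma\|_{N-1}\le C\|\gamma\|_N^{1-1/N}$ and
$\int_0^t\|n\|_{N-1}\le Ct^{1/2}Y^{1-1/N}$. The smoothing estimate
(\ref{eq:smoothing}) then reads
\[
 Y(t)^2\le C(1+t)Y(t)^{2-1/N}+C\int_0^tds\,(1+s)^{-4}Y(s)^2 .
\]
The first term is nondecreasing, so Gronwall's inequality removes the
integral. It follows that $Y\le C(1+t)^N$ and
$\|\gamma\|_N\le C(1+t)^{N+1/2}$. With (\ref{eq:moment}) we obtain
\begin{equation}\label{eq:high}
 \|\gamma(t)\|_{(N)}\le C(1+t)^{2N+1}.
\end{equation}

Third, we interpolate. For an integer $\sigma\ge20$ let $J=3\sigma+3$ and
$N=\sigma+J+1$. We use $w(K,r-Kt)\le(1+t)w(K,r)$, Sobolev embedding in $r$,
and Eqs.~(\ref{eq:mixed}) and (\ref{eq:high}). This gives
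$Z_J^\sigma\le C_\sigma(1+t)^{\sigma+2N+1}=C_\sigma(1+t)^{3J}$. On the mode
$K$, $\partial_x$ and $\partial_y$ act as $iK/2\pm\partial_r$. On unit
intervals in $r$ the weight is comparable to a constant. The
Landau--Kolmogorov inequality on these intervals therefore yields
\begin{equation}\label{eq:interp}
 Z_j^\sigma\le C_\sigma(Z_0^\sigma)^{1-j/J}(Z_J^\sigma)^{j/J}
 \le C_\sigma(Z_0^\sigma)^{1-j/J}(1+t)^{3j}\qquad(j\le J).
\end{equation}
For $\sigma=20$ we have $J=63$ and $N=84$, so $C_{20}$ is uniform in the
data. In particular $Z_5^{20}\le C\delta^{58/63}(1+t)^{15}$, which improves
the second bound in (\ref{eq:boot}).

Fourth, we estimate $\bar Z^\sigma=\sup_{[0,T]}Z_0^\sigma$. From here on $C$
is independent of $\sigma$, while $C_\sigma$ is not. Let
$\phi(r)=\int dk\,e^{ikr}F(k)$. Since
$(B[n]\gamma_0)_K=2in_K\sin(Kr/2)\phi(r)$, integration of
(\ref{eq:transport}) gives
\begin{equation}\label{eq:duhamel}
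 Q_K(t,\eta+Kt)=Q_K(0,\eta)-\mathcal L_K(t,\eta)/a_*+\mathcal N_K(t,\eta),
\end{equation}
where
\[
 \mathcal L_K=\int_0^tds\,n_K(s)\sin\frac{K(\eta+Ks)}2\,\phi(\eta+Ks),\qquad
 \mathcal N_K=\frac{i}{2a_*}\int_0^tds\,(B[n]Q)_K(s,\eta+Ks).
\]
We use repeatedly the inequality
$(\alpha+\beta)^\sigma\le2\alpha^\sigma+C_\sigma\beta^\sigma$ for
$\alpha,\beta\ge0$. In the terms $L\neq0$ of $\mathcal N_K$ we take
$\alpha=w(L,Ls)$ and $\beta=w(K-L,\eta+Ls)$, and find
\begin{align}
 w(K,\eta)^\sigma|\mathcal N_K|
 &\le C\bar Z^\sigma\sum_{L\ne0}\int_0^t\frac{ds\,Z_2^3(s)}{w(K-L,\eta+Ls)^3}
 +C_\sigma\int_0^tds\sum_L|n_L(s)|\,Z_2^\sigma(s)\nonumber\\
 &\le C\delta\bar Z^\sigma+C_\sigma\delta(\bar Z^\sigma)^{1-2/J}.
 \label{eq:N}
\end{align}
For the first term we used (\ref{eq:low}) and
$\int_{\mathbb R}ds\,w(K-L,\eta+Ls)^{-3}=|L|^{-1}(1+|K-L|)^{-2}$. For the
second we used (\ref{eq:coeff}) and (\ref{eq:interp}).

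Write $[n]_\sigma=\sup_{K\ne0,\,t\le T}w(K,Kt)^\sigma|n_K(t)|$, so that
$[n]_\sigma\le\bar Z^\sigma$. We have $\mathcal L_0=0$. For $K\neq0$, the
choice $\alpha=w(K,Ks)$, $\beta=|\eta+Ks|$ and the rapid decay of $\phi$ give
\begin{equation}\label{eq:L}
 w(K,\eta)^\sigma|\mathcal L_K|\le C[n]_\sigma+C_\sigma[n]_0 .
\end{equation}

At $\eta=-Kt$, Eq.~(\ref{eq:duhamel}) is the Volterra equation
$n_K=f_K+b_K*n_K$, with
\[
 b_K(t)=\frac1a\sin\frac{K^2t}2\,\phi(-Kt),\qquad
 f_K=\left[Q_K(0,\eta)+\mathcal N_K+(a^{-1}-a_*^{-1})\mathcal L_K
 \right]_{\eta=-Kt}.
\]
As $n$ is real, it suffices to take $K>0$. Inserting the definition of $\phi$
gives $\int_0^\infty dt\,e^{iKzt}b_K=1-D(K,z)$. Thus $n_K=f_K+G_K*f_K$, where
$G_K$ has the transform $1/D-1$. We claim that
\begin{equation}\label{eq:resolvent}
 \sup_K\int_0^\infty dt\,(1+Kt)^\sigma|G_K(t)|<\infty
 \qquad\text{for every }\sigma\ge0.
\end{equation}
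The same integral of $b_K$ is at most $C_\sigma/K$, so the Neumann series
settles all but finitely many $K$. For the others we use stability. Since
$b_K(0)=0$ and $D\neq0$, the function $1/D-1$ is analytic for
$\operatorname{Im}z>0$, smooth up to the real axis, and $O(|z|^{-2})$ with
all its derivatives. Its inverse transform therefore vanishes for $t<0$ and
decays faster than any power. This proves (\ref{eq:resolvent}). Taking
$\alpha=w(K,Ks)$ and $\beta=K(t-s)$ in the convolution, we obtain
\begin{equation}\label{eq:volterra}
 [n]_\sigma\le C[f]_\sigma+C_\sigma[f]_0 .
\end{equation}

We can now close the argument. For $\sigma=20$, Eqs.~(\ref{eq:N}) and
(\ref{eq:L}) and $|a-a_*|\le C\epsilon$ give
$[f]_{20}\le C(\epsilon+\delta^{3/2})$. By (\ref{eq:volterra}) the same bound
holds for $[n]_{20}$. Inserting it in (\ref{eq:L}) and (\ref{eq:duhamel})
gives $\bar Z^{20}\le C_0(\epsilon+\delta^{3/2})$. For $C_1\ge4C_0$ and small
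$\epsilon$ this is at most $\delta/2$. By continuity, (\ref{eq:boot}) holds
as long as the solution exists. By (\ref{eq:coeff}) and (\ref{eq:high}), the
solution is then global. The bounds (\ref{eq:main1}) follow by Fourier
inversion.

For larger $\sigma$, the quantities $[n]_0$ and $[f]_0$ are now known to be
bounded, and the same steps give
\[
 \bar Z^\sigma\le C\delta\bar Z^\sigma
 +C_\sigma\left[1+(\bar Z^\sigma)^{1-2/J}\right].
\]
Since $C$ does not depend on $\sigma$, one choice of $\epsilon_0$ makes
$C\delta\le1/2$ for all $\sigma$. Each $\bar Z^\sigma$ is finite, and is
therefore bounded uniformly in $T$. Hence $n$ and all its $x$-derivatives
decay faster than any power, and so does the left side of (\ref{eq:source}).
It follows that $Q_K(t,\eta+Kt)$ converges at such a rate in the supremum
norm with weight $w(K,\eta)^3$. Fourier inversion and a return to the
original time give (\ref{eq:main2}). This proves Theorem 2.

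Next, we prove Theorem 3 by the method of Grenier \cite{grenier}, in the
original time. The rate $\Gamma$ is attained because $D\to1$ as $K$ or $|z|$
tends to infinity. Let $\Omega$ be a root with
$\operatorname{Im}\Omega=\Gamma$. Let $Q^{(1)}$ be the correlation function
of $\rho_1e^{iKX-i\Omega t}+\text{c.c.}$, with $I_1=1$ in
Eq.~(\ref{eq:mode}). We choose
$\gamma_{\rm in}=\int dk\,\rho_0(k)\psi_k(x)\psi_k^*(y)$, where
\[
 \psi_k=e^{ikx}\left\{1-\epsilon(g-\mu k^2)\left[
 \frac{e^{iKx}}{\Omega-aK(2k+K)}-\frac{e^{-iKx}}{\Omega^*-aK(2k-K)}
 \right]\right\}.
\]
This datum is positive semidefinite. Expanding it gives
$\gamma_{\rm in}=\gamma_0+\epsilon Q^{(1)}(0)+\epsilon^2Q^{(2)}(0)$, which
defines $Q^{(2)}(0)$. With $Q^{(j)}(0)=0$ for $j\ge3$, we solve
\[
 \partial_tQ^{(j)}-2ia\,\partial_X\partial_rQ^{(j)}-iB[Q^{(j)\flat}]\gamma_0
 =i\sum_{l=1}^{j-1}B[Q^{(l)\flat}]Q^{(j-l)}\qquad(j\ge2).
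\]
Each $Q^{(j)}$ contains finitely many modes. No root has growth rate
$3\Gamma/2$ or more, so the argument for (\ref{eq:resolvent}) applies after
multiplication by $e^{-3\Gamma t/2}$. It bounds the intensity of the
linearized flow on each mode by $Ce^{3\Gamma t/2}$, and integration along
characteristics gives the same bound in $H^N$. By induction,
$\|Q^{(j)}\|_N\le C_{j,N}e^{j\Gamma t}$. Thus
$\gamma^{\rm app}=\gamma_0+\sum_{j\le M}\epsilon^jQ^{(j)}$ solves
Eq.~(\ref{eq:gamma}) up to an error $C_M(\epsilon e^{\Gamma t})^{M+1}$ in
$H^4$, as long as $\epsilon e^{\Gamma t}\le\theta\le1$.

The difference $u=\gamma-\gamma^{\rm app}$ vanishes initially. It solves
(\ref{eq:linear}) with the true intensity, where $R$ consists of
$-B[u^\flat]\gamma^{\rm app}$ and this error. Suppose that $\|u\|_4$ and
$\|\gamma^{\rm app}-\gamma_0\|_7$ are below a small fixed number. Then $A$,
$1/A$, and $\kappa$ are bounded, and $\|n\|_4\le C+\|u^\flat\|_4$. After
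absorbing the terms in $u$, Eq.~(\ref{eq:short}) gives
\[
 \sup_{[t,t+\tau]}\|u\|_4\le C_2\|u(t)\|_4+C_M(\epsilon e^{\Gamma t})^{M+1},
\]
with $\tau$ and $C_2$ independent of $M$. We fix $M\ge2$ so that
$e^{(M+1)\Gamma\tau}\ge2C_2$. Iteration then gives
$\|u\|_4\le C_M'(\epsilon e^{\Gamma t})^{M+1}$. For small $\theta$ the
assumed smallness persists until $\epsilon e^{\Gamma t}=\theta$. At that time
the Fourier coefficient of $I$ at $K$ has modulus
$\theta+O(\theta^2)\ge\theta/2$, which proves Theorem 3.

Theorems 2 and 3 apply directly to the Gaussian spectra of Theorem 1. They
also apply to a Lorentz spectrum whose far tails are removed by a factor
$\chi(k/k_c)$, where $\chi\geq0$ is smooth, compactly supported, and equal to
one near the origin. Indeed, the formula for $b_K$ gives
$2a|D-1|\le\int dr\,|r\phi(r)|$, and $a(D-1)$ is linear in $F$. The truncated
constant part of $F$ contributes $O(1/k_c)$ to this integral. The removed
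Lorentz tail tends to zero in $L^1$ with three derivatives, so its
contribution vanishes as well. Hence $D$ converges uniformly to
(\ref{eq:lorentz}) as $k_c\to\infty$. For large $k_c$ there is thus nonlinear
damping if $aK_0^2>2gI_0-2(2+\mu I_0)\Delta^2$, and nonlinear instability if
the reverse strict inequality holds.

In conclusion, the Landau-like damping proposed in Ref.~\cite{marklund}
persists for all times in the full wave-kinetic equation when the modulation
wavenumbers are stable for the corrected relation (\ref{eq:D}). It fails when
one of them is unstable. In the damped case the dispersion coefficient
$1+\mu I$ relaxes to the geometric mean of its initial profile. Sufficient
Gaussian broadening stabilizes every modulation period if $\mu I_0>-2/3$,
whereas no Gaussian width does so if $\mu I_0<-2/3$. We have not tried to
optimize the regularity index $84$. Marginal spectra, localized modulations
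on the whole line, and the nonlinear problem for untruncated Lorentz tails
are not covered by these results.

\end{document}
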